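# The exact strength of weak compactness for stationary logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino and Sakai proved that, if $V=L$, the weakly extendible cardinals are exactly the weak compactness cardinals of an infinitary extension of stationary logic. We prove in ZFC that every weak compactness cardinal of ordinary finitary stationary logic is weakly extendible in $L$. Their equivalence at $\kappa$ extends to every universe $L[A]$ with $A\subseteq\kappa$, and can fail for $A\subseteq\kappa^+$. From one weakly extendible cardinal, which is optimal, we obtain a model where the weak compactness number of stationary logic is the least weakly compact cardinal and second-order logic has no weak compactness cardinal. This answers both questions at the end of their paper. We also prove a counterpart for full compactness.

## 1. Introduction

Write $[X]^\omega$ for the set of countable subsets of $X$. *Stationary logic* $\mathcal L(aa)$ extends first-order logic by variables $s$ for countable subsets of the domain, atomic formulas $x\in s$, and the quantifier $aa\,s$, "for a club of $s$". Let $\mathcal S$ be its extension by the quantifier $\exists s$. These are the logics $\mathcal L^{\aleph_0}_{stat}$ and $\mathcal L^{\aleph_0,\mathrm{II}}_{stat}$ of [FS]. Second-order logic is $\mathcal L^2$. Subscripts $\kappa\omega$ and $\kappa\kappa$ denote the usual infinitary extensions.

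A theory is *${<}\kappa$-satisfiable* if each of its subsets of size ${<}\kappa$ has a model. Let $\mathrm{WCS}(\mathcal L)$ be the class of uncountable cardinals $\kappa$ such that every ${<}\kappa$-satisfiable $\mathcal L$-theory in a vocabulary of size $\le\kappa$ has a model. Its least element is $\mathrm{wcn}(\mathcal L)$, taken to be $\infty$ if the class is empty. Since $\mathcal S$ translates into $\mathcal L^2$,
$$\mathrm{WCS}(\mathcal L^2)\subseteq\mathrm{WCS}(\mathcal S)\subseteq\mathrm{WCS}(\mathcal L(aa)).$$
The monadic second-order logic used in [FS] gives the same class as $\mathcal L^2$: relativize to a predicate and add a pairing function.

A cardinal $\kappa=2^{<\kappa}$ is *weakly extendible* if, whenever $\kappa+1\subseteq M\prec V_\theta$ and $|M|=\kappa$, there are $\bar\theta$ and an elementary $j:M\to V_{\bar\theta}$ with $j{\restriction}\kappa=\mathrm{id}$ and $j(\kappa)>\kappa$.

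### Previous results

Fuchino and Sakai [FS, Theorem 2.2] showed that $\kappa$ is weakly extendible iff $\kappa\in\mathrm{WCS}(\mathcal L^2_{\kappa\omega})$, iff the same holds for higher-order $\mathcal L_{\kappa\kappa}$. A variant is due to Boney [B]. Hence
$$\kappa\text{ weakly extendible}\Rightarrow\kappa\in\mathrm{WCS}(\mathcal S_{\kappa\kappa})\Rightarrow\kappa\in\mathrm{WCS}(\mathcal L_{\kappa\omega}(aa))\Rightarrow\kappa\text{ weakly compact}.\tag{1}$$
For these infinitary logics, $\kappa\in\mathrm{WCS}$ is equivalent to $\kappa=\mathrm{wcn}$.

Their main theorem on stationary logic is a converse in $L$.

> **[FS, Theorem 4.6].** If $V=L$, then $\kappa=\mathrm{wcn}(\mathcal S_{\kappa\omega})$ iff $\kappa$ is weakly extendible.

Without $V=L$, they showed that $\kappa=\mathrm{wcn}(\mathcal S_{\kappa\omega})$ yields many weakly compact cardinals of $L$ below and above $\kappa$ [FS, Theorem 4.8]. They left two questions open.

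* **Q1** (before their Theorem 4.8). Does $\kappa=\mathrm{wcn}(\mathcal S_{\kappa\omega})$ imply the same equation in $L$?
* **Q2** (their Problem 4.9). Is $\mathrm{wcn}(\mathcal S)<\mathrm{wcn}(\mathcal L^2)$ consistent?

Lücke [L], continuing [BDGM], characterized when every abstract logic has a weak compactness cardinal. He also observed that under $V=L$ every member of $\mathrm{WCS}(\mathcal L^2)$ is weakly extendible. The Hanf numbers of $\mathcal L(aa)$ and $\mathcal L^2$ agree in $L$ by Kaufmann and Shelah [KS], and can differ by Shelah [S]. I know of no previous answer to Q1 or Q2.

### New results

**Theorem A.**

1. Every $\kappa\in\mathrm{WCS}(\mathcal L(aa))$ is weakly extendible in $L$.
2. If $\kappa\in\mathrm{WCS}(\mathcal L_{\kappa\omega}(aa))$, then $\kappa$ is weakly extendible in $L[a]$ for every bounded $a\subseteq\kappa$.

Part 1 uses neither $V=L$, nor infinitary connectives, nor the quantifier $\exists s$. By (1), it implies the Fuchino–Sakai theorem and answers Q1 positively.

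**Theorem B.** Suppose $V=L[A]$ with $A\subseteq\kappa$.

1. $\kappa\in\mathrm{WCS}(\mathcal L_{\kappa\omega}(aa))$ iff $\kappa$ is weakly extendible.
2. If $\kappa$ is regular, then $\kappa\in\mathrm{WCS}(\mathcal L(aa))$ iff $\kappa\in\mathrm{WCS}(\mathcal L^2)$.

**Theorem C.** If $\kappa$ is weakly extendible, there is a set-forcing extension in which:

1. $\kappa$ is the least weakly compact cardinal;
2. every ${<}\kappa$-satisfiable $\mathcal S_{\kappa\kappa}$-theory in a vocabulary of size $\le\kappa$ has a model of size $\le\kappa^+$.

If the ground model is $L$, the extension has the form $L[A]$ with $A\subseteq\kappa^+$.

The least weakly compact cardinal $\kappa$ is never in $\mathrm{WCS}(\mathcal L^2)$. To see this, take $\kappa$ distinct constants and the sentence "no subset of the domain has weakly compact cardinality". So both parts of Theorem B can fail when $A\subseteq\kappa^+$.

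**Corollary D.** The following are equiconsistent over ZFC.

1. There is a weakly extendible cardinal.
2. $\mathrm{wcn}(\mathcal L(aa))<\infty$.
3. $\mathrm{wcn}(\mathcal S)<\mathrm{wcn}(\mathcal L^2)$.
4. There is exactly one weakly compact cardinal $\kappa$, no inaccessible lies above it, and
$$\mathrm{WCS}(\mathcal L(aa))=\mathrm{WCS}(\mathcal S)=\{\kappa\},\qquad \mathrm{WCS}(\mathcal L^2)=\emptyset.$$

This answers Q2 positively, from the optimal hypothesis.

Call an uncountable $\kappa$ a *compactness cardinal* for $\mathcal L$ if every ${<}\kappa$-satisfiable $\mathcal L$-theory, of any size, has a model. Magidor [M] proved that the least one for $\mathcal L^2$ is the least extendible cardinal. For the related study of equicardinality logic and cardinal-correct embeddings, see [BO, GOP].

**Theorem E.**

1. If $\kappa$ is a compactness cardinal for $\mathcal L(aa)$, there is a supercompact cardinal $\le\kappa$. If it is one for $\mathcal L_{\kappa\omega}(aa)$, then $\kappa$ is supercompact.
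2. Relative to an extendible cardinal, it is consistent that the least supercompact cardinal $\kappa$ is a compactness cardinal for $\mathcal S_{\kappa\kappa}$ and is the largest inaccessible.

In that model $\kappa$ is the least compactness cardinal for $\mathcal L(aa)$, while $\mathcal L^2$ has none. For full compactness we do not determine the exact consistency strength.

## 2. Correct models

Call $\theta$ *good* if $\theta=\beth_\theta$ and $\mathrm{cf}(\theta)>\omega$. Call a transitive set $N$ *correct* if:

* $N$ is elementarily equivalent to $V_\theta$ for some good $\theta$, and $\omega_1^N=\omega_1$;
* for all $X,S\in N$, the set $S$ contains a club subset of $[X]^\omega$ iff $N$ believes that it does.

In particular, $([X]^\omega)^N$ contains a club for each $X\in N$.

We freely use Menas's lemma: for $X\subseteq Y$, a set $S\subseteq[X]^\omega$ contains a club iff $\{s\in[Y]^\omega:s\cap X\in S\}$ does. The letter $\chi$ denotes a sufficiently large regular cardinal.

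**Lemma 2.1.** Let $\omega<\kappa\le\mu<\theta$ be cardinals, with $\theta$ good, and let $\mu+1\subseteq M\prec V_\theta$. Suppose every ${<}\kappa$-satisfiable $\mathcal L(aa)$-theory in a vocabulary of size $\le|M|$ has a model. Then there are a correct $N$, an elementary $j:M\to N$, and $d\in N$ such that
$$j[\mu]\subseteq d\subseteq j(\mu)\quad\text{and}\quad N\models|d|<j(\kappa).$$
If the hypothesis holds for $\mathcal L_{\kappa\omega}(aa)$, we can also arrange $j{\restriction}\kappa=\mathrm{id}$.

*Proof.* Take the $\mathcal L(aa)$-theory of $(V_\theta,\in)$ with a constant $c_a$ for each $a\in M$. Add a constant $d$ and the sentences $d\subseteq c_\mu$, $|d|<c_\kappa$, and $c_\alpha\in d$ for $\alpha<\mu$. In the infinitary case also add
$$\forall x\Big(x\in c_\alpha\leftrightarrow\bigvee_{\beta<\alpha}x=c_\beta\Big)\qquad(\alpha<\kappa).$$
Any fewer than $\kappa$ of these sentences hold in an expansion of $V_\theta$. So the theory has a model $\mathfrak B$. Put $j(a)=c_a^{\mathfrak B}$.

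The following sentences hold in $V_\theta$, and hence in $\mathfrak B$. The parts in words are first-order.

* (i) $\forall x\,\big(x\text{ is countable}\to aa\,s\ (x\subseteq s)\big)$.
* (ii) $aa\,s\ \exists x\,(x\text{ is countable}\wedge x=s)$.
* (iii) $\forall X\,\forall S\,\big(S\text{ contains a club subset of }[X]^\omega\leftrightarrow aa\,s\ \exists x\in S\,(x=s\cap X)\big)$.

By (i), a set that is countable in $\mathfrak B$ really has only countably many $\mathfrak B$-elements.

*The natural numbers of $\mathfrak B$ are standard.* This is Rabin's argument. Choose in $M$ a sequence $\langle f_\alpha:\alpha<\omega_1\rangle$ of pairwise eventually different functions from $\omega$ to $\omega$. If $m$ were nonstandard, the values $j(f_\alpha)(m)$ would be $\aleph_1$ distinct natural numbers of $\mathfrak B$, contrary to (i).

It follows that for $\alpha<\omega_1$ the $\mathfrak B$-elements of $j(\alpha)$ are exactly the $j(\beta)$ with $\beta<\alpha$: apply $j$ to an enumeration of $\alpha$ in $M$. So $j[\omega_1]$ is an uncountable well-ordered initial segment of the ordinals of $\mathfrak B$. By (i), it consists exactly of the countable ordinals of $\mathfrak B$.

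*$\mathfrak B$ is well-founded.* Otherwise it has an infinite descending sequence of ordinals. By (ii), this sequence is covered by a set of ordinals that is countable in $\mathfrak B$. In $\mathfrak B$ that set is order-isomorphic to a countable ordinal, contradicting the previous paragraph.

Identify $\mathfrak B$ with its transitive collapse $N$. Then $\omega_1^N=\omega_1$, and (iii) and Menas's lemma show that $N$ is correct. ∎

The next lemma replaces the covering lemma and global square used in [FS]. It recovers a constructible object from its countable collapses.

**Lemma 2.2.** If $N$ is correct and $A\in N$ is a set of ordinals, then every cardinal of $N$ is a cardinal of $L[A]$.

*Proof.* Suppose $\nu<\lambda$ are ordinals of $N$ and $L[A]$ contains a surjection from $\nu$ onto $\lambda$. Let $f$ be the least one in the canonical well-order of $L[A]$. We show that $f\in N$.

Fix an ordinal $\eta\in N$ with $\lambda<\eta$ and $A\subseteq\eta$. For $x\in[\eta]^\omega$, let $\pi_x:x\to\mathrm{otp}(x)$ be the order isomorphism and let $A_x=\pi_x[A\cap x]$. If $L_{\omega_1}[A_x]$ contains a surjection from $\mathrm{otp}(x\cap\nu)$ onto $\mathrm{otp}(x\cap\lambda)$, let $g_x$ be the least one and put
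$$f_x=\pi_x^{-1}\circ g_x\circ\pi_x{\restriction}(x\cap\nu).$$
Otherwise put $f_x=\emptyset$.

Let $P=([\eta]^\omega)^N$. Relative constructibility is absolute and $\omega_1^N=\omega_1$, so $\langle f_x:x\in P\rangle\in N$.

Fix a limit ordinal $\gamma$ with $f\in L_\gamma[A]$. Let $Z\prec H(\chi)$ be countable and contain $A,\eta,\nu,\lambda,\gamma,f$. Let $\pi$ be its transitive collapse and let $x=Z\cap\eta$. Then $\pi(A)=A_x$, and $\pi(f)$ is the least surjection from $\pi(\nu)$ onto $\pi(\lambda)$ in $L_{\pi(\gamma)}[A_x]$. Hence $\pi(f)=g_x$, and so $f_x=f{\restriction}(x\cap\nu)$.

This equality therefore holds on a club of $x$. Since $P$ contains a club, for $\xi<\nu$ and $\zeta<\lambda$ we obtain
$$f(\xi)=\zeta\iff\{x\in P:(\xi,\zeta)\in f_x\}\text{ contains a club}.$$
The model $N$ evaluates the right side correctly. By Separation, $f\in N$. ∎

The last lemma is Solovay's stationary partition argument.

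**Lemma 2.3.** In Lemma 2.1, if $\mu$ is regular, then $j{\restriction}\mu\in N$.

*Proof.* Choose in $M$ a partition $\langle S_\alpha:\alpha<\mu\rangle$ of $\{\gamma<\mu:\mathrm{cf}(\gamma)=\omega\}$ into stationary sets. Write its image under $j$ as $\langle S^*_\beta:\beta<j(\mu)\rangle$, and let $\delta=\sup j[\mu]$.

The map $j$ is continuous at each $\gamma<\mu$ of cofinality $\omega$. So for every countable $Z\prec H(\chi)$ with $j{\restriction}\mu\in Z$,
$$\sup(Z\cap\delta)=j(\sup(Z\cap\mu)).$$
This ordinal lies in $S^*_\beta$ iff $\beta=j(\alpha)$ for the $\alpha$ with $\sup(Z\cap\mu)\in S_\alpha$. Each $\alpha<\mu$ occurs for stationarily many $Z$. Thus, for $\beta<j(\mu)$,
$$\beta\notin j[\mu]\iff\{x\in([\delta]^\omega)^N:\sup x\notin S^*_\beta\}\text{ contains a club}.$$
By correctness $j[\mu]\in N$, and so its increasing enumeration is in $N$. ∎

## 3. Proofs of Theorems A and B

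We use a standard consequence of condensation. If $A\subseteq\rho$ and $\lambda>\rho$ is an uncountable cardinal of $L[A]$, then
$$H(\lambda)^{L[A]}=L_\lambda[A].\tag{2}$$

**Proof of Theorem A.** In part 1 put $a=\emptyset$. Let $W=L[a]$. By (2), $W\models2^{<\kappa}=\kappa$.

In $W$, suppose $\kappa+1\subseteq M_0\prec V^W_\eta$ and $e:\kappa\to M_0$ is a bijection. Choose a regular $\lambda>\kappa$ with $V^W_\eta,e\in L_\lambda[a]$. Choose a good $\theta>\lambda$ and $M\prec V_\theta$ of size $\kappa$ with $\kappa\cup\{\kappa,a,e,\eta,\lambda\}\subseteq M$. Then $M_0\subseteq M$. Apply Lemma 2.1 with $\mu=\kappa$, using the infinitary version in part 2.

*Case 1: $j{\restriction}\kappa=\mathrm{id}$.* Then $j(a)=a$. Also $j(\kappa)>\kappa$, because $\kappa\subseteq d$ and $N\models|d|<j(\kappa)$. By Lemma 2.2, $j(\lambda)$ is a cardinal of $W$, so
$$j(L_\lambda[a])=L_{j(\lambda)}[a]=H(j(\lambda))^W.$$
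This model believes that $j(V^W_\eta)$ is $V_{j(\eta)}$, and it contains all $W$-subsets of its elements. Hence $j(V^W_\eta)=V^W_{j(\eta)}$.

Moreover $j(e)\in W$, so $j{\restriction}M_0=j(e)\circ e^{-1}\in W$. This is the required elementary embedding of $M_0$ into $V^W_{j(\eta)}$.

*Case 2: $j{\restriction}\kappa\ne\mathrm{id}$.* This occurs only in part 1. Since $L_\kappa\subseteq M$, the map $j{\restriction}L_\kappa:L_\kappa\to L_{j(\kappa)}$ is elementary, and its critical point is below the cardinal $\kappa$. By Kunen's theorem [J, Theorem 18.27], this implies that $0^\sharp$ exists.

Thus $\kappa$ is a Silver indiscernible, and there is an elementary $k:L\to L$ with critical point $\kappa$. The map $k{\restriction}M_0=k(e)\circ e^{-1}$ belongs to $L$ and embeds $M_0$ elementarily into $V^L_{k(\eta)}$. ∎

**Proof of Theorem B.** Only the forward implications need proof. In both, $\kappa$ is regular.

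Let $\theta>\kappa$ be good, and let $M\prec V_\theta$ have size $\kappa$, with $\kappa\cup\{\kappa,A\}\subseteq M$. Take $j,N,d$ from Lemma 2.1 with $\mu=\kappa$, and put $\bar\theta=N\cap\mathrm{Ord}$. We claim that $N=V_{\bar\theta}$.

Since $V_\theta=L_\theta[A]$, we have $N=L_{\bar\theta}[j(A)]$. By Lemma 2.3,
$$A=\{\alpha<\kappa:j(\alpha)\in j(A)\}\in N.$$
Therefore $V=L[j(A)]$. By Lemma 2.2 and (2), $L_\lambda[j(A)]=H(\lambda)$ for every $N$-cardinal $\lambda>j(\kappa)$. These cardinals are cofinal in $\bar\theta$. So $N$ contains every subset of each of its elements, and the claim follows.

For part 1, let $\kappa+1\subseteq M_0\prec V_\eta$ with $|M_0|=\kappa$. Arrange that $M_0\cup\{\eta\}\subseteq M$ and $j{\restriction}\kappa=\mathrm{id}$. As before $j(\kappa)>\kappa$, and $j{\restriction}M_0:M_0\to V_{j(\eta)}$ is as required.

For part 2, let $\vec\varphi=\langle\varphi_\alpha:\alpha<\kappa\rangle$ enumerate a ${<}\kappa$-satisfiable $\mathcal L^2$-theory $T$. Choose $\theta$ so that $V_\theta$ contains models of all subtheories of size ${<}\kappa$, and put $\vec\varphi$ into $M$. Then $N$ believes that $\{j(\vec\varphi)_\beta:\beta\in d\}$ has a model, and it is right because $N=V_{\bar\theta}$. This theory includes $j[T]$, which is a renaming of $T$. ∎

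## 4. Forcing preliminaries

A poset is *$\delta$-closed* if descending sequences of length ${<}\delta$ have lower bounds, and *$\sigma$-closed* if it is $\omega_1$-closed. We use the standard facts on Easton-support iterations, projections and term forcing from [C], and the usual convention of speaking of generic filters over $V$.

**Absoluteness.** *Suppose $W'$ is a $\sigma$-closed forcing extension of $W$ with no new sequences of ordinals of length ${<}\kappa$. Then $\mathcal S_{\kappa\kappa}$-satisfaction in structures from $W$ is absolute between $W$ and $W'$.*

This follows by induction on formulas. The two models have the same assignments, clubs in $[X]^\omega$ remain clubs, and stationary sets remain stationary by properness.

**Absorption** [C, §14]. *If $\delta\le\lambda$, $\delta$ is regular, and $\mathbb Q$ is separative and $\delta$-closed of size $\le\lambda$, then $\mathbb Q\times\mathrm{Col}(\delta,\lambda)$ is forcing equivalent to $\mathrm{Col}(\delta,\lambda)$.*

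All posets to which we apply this are separative. The combined use of these two facts for stationary logic goes back to Shelah [S, §2].

We also need to destroy weak compactness in a way that $\sigma$-closed forcing can undo. The method is a standard variant of Kunen's [Ku].

For inaccessible $\gamma$, let $\mathbb N_\gamma$ consist of the bounded sets $s\subseteq\gamma$ of uncountable regular cardinals such that $s\cap\beta$ is nonstationary in every uncountable regular $\beta$. Let $S$ be the union of the generic filter, and let $\mathbb K_S$ consist of the closed bounded subsets of $\gamma$ disjoint from $S$. Both posets are ordered by end-extension.

**Lemma 4.1.**

1. $\mathbb N_\gamma$ and $\mathbb K_S$ are $\sigma$-closed. For each cardinal $\delta<\gamma$, $\mathbb N_\gamma$ has a $\delta^+$-closed dense subset.
2. $\mathbb N_\gamma*\dot{\mathbb K}_S$ has a $\gamma$-closed dense subset of size $\gamma$.
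3. If $\gamma$ is Mahlo, then $\mathbb N_\gamma$ forces that $S$ is stationary and reflects at no regular cardinal. In particular, $\gamma$ is not weakly compact in the extension.

*Proof.* (1) The union of a chain in $\mathbb N_\gamma$ is a condition whenever its supremum is singular. This gives $\sigma$-closure, and also $\delta^+$-closure of the dense set $\{s:s\not\subseteq\delta\}$. The poset $\mathbb K_S$ is $\sigma$-closed because no member of $S$ has cofinality $\omega$.

(2) Let $\mathbb D$ consist of the pairs $(s,c)$ such that $s\in\mathbb N_\gamma$, $c\subseteq\gamma\setminus s$ is closed and bounded, $\max c$ is an infinite cardinal, and $\max s=(\max c)^+$. Order it by end-extension in both coordinates.

Consider a strictly descending sequence $(s_i,c_i)$ of limit length ${<}\gamma$, and let $\beta=\sup_i\max c_i$. The set $\bigcup_i c_i$ is closed and unbounded in $\beta$ and is disjoint from $\bigcup_i s_i$. Hence
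$$\Big(\bigcup_i s_i\cup\{\beta^+\},\ \bigcup_i c_i\cup\{\beta\}\Big)$$
is a lower bound. So $\mathbb D$ is $\gamma$-closed.

If $t\in\mathbb N_\gamma$ and $c$ is closed, bounded and disjoint from $t$, then $(t\cup\{\beta^+\},c\cup\{\beta\})\in\mathbb D$ for all large cardinals $\beta<\gamma$. So $\mathbb D$ projects onto $\mathbb N_\gamma$, which therefore adds no sequences of ordinals of length ${<}\gamma$. We can thus extend any condition of $\mathbb N_\gamma*\dot{\mathbb K}_S$ to decide its second coordinate, and then extend it into $\mathbb D$.

(3) Suppose $s$ forces that $\dot C$ is club in $\gamma$. Build a strictly descending sequence $\langle(s_i,c_i):i<\gamma\rangle$ in $\mathbb D$ with $s_0\le s$, together with ordinals $\xi_i>i$ such that $s_{i+1}\Vdash\xi_i\in\dot C$.

Choose an inaccessible $\beta<\gamma$ with $s_i\subseteq\beta$ and $\xi_i<\beta$ for all $i<\beta$. The club $\bigcup_{i<\beta}c_i$ shows that $\bigcup_{i<\beta}s_i\cup\{\beta\}$ is a condition. It forces $\beta\in\dot C\cap\dot S$. Non-reflection holds by the definition of $\mathbb N_\gamma$. ∎

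## 5. Proofs of Theorem C and Corollary D

### The forcing

Let $\mathbb P_\alpha$ be the first $\alpha$ stages of the Easton-support iteration that forces with
$$\mathbb E_\gamma=\mathrm{Add}(\gamma,1)\times\mathbb N_\gamma$$
at each Mahlo cardinal $\gamma$ of $V$, and is trivial elsewhere. We take $\mathrm{Add}(\gamma,1)={}^{<\gamma}2$ and identify its generic filter with its union.

By Lemma 4.1(1), the part of the iteration after stage $\delta$ has a $\delta^+$-closed dense subset. The usual factoring argument shows that the iteration preserves inaccessibles. For Mahlo $\gamma$, the poset $\mathbb P_\gamma\subseteq V_\gamma$ is $\gamma$-c.c., so it preserves the Mahloness of $\gamma$.

Let $\kappa$ be weakly extendible. For a cardinal $\lambda>\kappa^+$, define in $V^{\mathbb P_\kappa}$ the weakly homogeneous poset
$$\mathbb R_\lambda=\mathrm{Add}(\kappa,\kappa^+)\times\mathrm{Col}(\kappa^+,\lambda).$$
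Put
$$\mathbb A=\mathbb P_\kappa*\mathrm{Add}(\kappa,1),\qquad\mathbb F_\lambda=\mathbb P_\kappa*\big(\mathrm{Add}(\kappa,1)\times\mathbb R_\lambda\big).$$
Passing to a dense subset, assume $\mathbb A\subseteq V_\kappa$.

The forcing $\mathbb F_\lambda$ preserves $\kappa^+$ and the inaccessibility of $\kappa$. It leaves no weakly compact $\gamma<\kappa$. Indeed, such a $\gamma$ would be Mahlo in $V$, and still Mahlo after $\mathbb P_\gamma*\mathrm{Add}(\gamma,1)$, whose last factor does not change $\mathbb N_\gamma$. Then Lemma 4.1(3) applies, and the later forcing adds no subsets of $\gamma$.

It therefore suffices to find $\lambda$ for which $\mathbb F_\lambda$ forces Theorem C(2), since that statement implies that $\kappa$ is weakly compact.

Let $X_\lambda$ be the set of pairs $(p,\dot T)$ such that $p\in\mathbb A$, $\dot T\subseteq V_\kappa$ is an $\mathbb A$-name, and
$$p\Vdash_{\mathbb F_\lambda}\text{“}\dot T\text{ is an }\mathcal S_{\kappa\kappa}\text{-theory with a model of size}\le\kappa^+\text{”}.$$
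There are only set-many possible values of $X_\lambda$. **Fix $\lambda$ such that $X_{\lambda'}=X_\lambda$ for arbitrarily large $\lambda'$.**

**Lemma 5.1.** Let $p\in\mathbb A$ and let $\dot T\subseteq V_\kappa$ be an $\mathbb A$-name. If $p$ forces in $\mathbb F_\lambda$ that $\dot T$ is a ${<}\kappa$-satisfiable $\mathcal S_{\kappa\kappa}$-theory, then $(p,\dot T)\in X_\lambda$.

*Proof.* Take a large $\theta$ with $V_\theta\prec_{\Sigma_n}V$, for a sufficiently large fixed $n$. Take $M\prec V_\theta$ of size $\kappa$ with $V_\kappa\cup\{\kappa,\lambda,\mathbb A,\dot T\}\subseteq M$. Let $j:M\to V_{\bar\theta}$ witness weak extendibility, and put $\kappa^*=j(\kappa)$.

Then $j{\restriction}V_\kappa=\mathrm{id}$, so $j(p)=p$ and $\dot T\subseteq j(\dot T)$. Also $\kappa^*$ is Mahlo and $j(\mathbb P_\kappa)=\mathbb P_{\kappa^*}$. If $F$ is $j(\mathbb F_\lambda)$-generic over $V$, then $V_{\bar\theta}[F]=V[F]_{\bar\theta}$, and this model computes satisfaction correctly. So elementarity gives
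$$p\Vdash_{j(\mathbb F_\lambda)}\text{“every subset of }j(\dot T)\text{ of size}<\kappa^*\text{ has a model of size}<\bar\theta\text{”}.\tag{3}$$

Fix $\lambda'>\bar\theta$ with $X_{\lambda'}=X_\lambda$. Let $G*g$ be any $\mathbb A$-generic filter containing $p$, and let $T=\dot T^{G*g}$. By homogeneity, it is enough to find one $\mathbb R_{\lambda'}$-generic extension of $V[G][g]$ in which $T$ has a model of size $\le\kappa^+$. We build it in three steps.

*Step 1: obtaining a model.* Let $S$ be $\mathbb N_\kappa$-generic over $V[G][g]$, and write $e=g\times S$. In $V[G][e]$, the remainder of $j(\mathbb F_\lambda)$ has a $\kappa^+$-closed dense subset. It also has a condition $m$ whose $\mathrm{Add}(\kappa^*,1)$-coordinate is $g$ and whose other coordinates are trivial. Let $\mathbb Q$ be a $\kappa^+$-closed dense subset of the conditions below $m$, with top element $m$.

Let $H$ be $\mathbb Q$-generic, and put $W_0=V[G][e][H]$. By the choice of $m$, the resulting $j(\mathbb A)$-generic filter meets $\mathbb A$ exactly in $G*g$. So $T$ is a subset of the interpretation of $j(\dot T)$, and it has size at most $\kappa<\kappa^*$. By (3), in $W_0$ there is a model $\mathfrak A\models T$ of size ${<}\bar\theta$.

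*Step 2: replacing $\mathbb Q$ by a poset of $V[G]$.* In $V[G]$, fix an $\mathbb E_\kappa$-name $\dot{\mathbb Q}$ for $\mathbb Q$ that is forced to be separative and $\kappa^+$-closed. Let $\mathbb T$ be its term forcing. Its conditions are the names for elements of $\dot{\mathbb Q}$, modulo forced equality, and $\tau'\le\tau$ iff the trivial condition forces this. In $V[G]$, the poset $\mathbb T$ is $\kappa^+$-closed and has size ${<}\bar\theta$.

In $V[G][e]$, mixing of names shows that $\tau\mapsto\tau^e$ is a projection from $\mathbb T$ onto $\mathbb Q$. We claim that the quotient
$$\mathbb T/H=\{\tau\in\mathbb T:\tau^e\in H\}$$
is $\sigma$-closed in $W_0$.

Let $\langle\tau_n:n<\omega\rangle$ be descending in the quotient. This sequence belongs to $V[G]$, because $\mathbb E_\kappa*\dot{\mathbb Q}$ is $\sigma$-closed. By the closure of $\mathbb Q$ and genericity, there is a name $\sigma\in\mathbb T$ such that $\sigma^e\in H$ is below every $\tau_n^e$. In $V[G]$, mix to obtain a name $\tau$ that is forced to be a lower bound of the $\tau_n$, and to equal $\sigma$ whenever $\sigma$ is such a bound. Then $\tau\in\mathbb T/H$, which proves the claim.

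Force with this quotient. We obtain a $\sigma$-closed extension $W_1=V[G][e][H']$ of $W_0$, where $H'$ is $\mathbb T$-generic over $V[G][e]$.

*Step 3: absorption.* Force over $W_1$ with $\mathbb K_S\times\mathbb R_{\lambda'}$, the factors being computed in $V[G][S]$ and $V[G]$ respectively. No $\omega$-sequences have been added over $V[G]$, so this poset is $\sigma$-closed in $W_1$. Call the result $W_2$.

By the product lemma, $W_2$ is a generic extension of $V[G][g]$ by the following poset of $V[G]$:
$$\big[(\mathbb N_\kappa*\dot{\mathbb K}_S)\times\mathrm{Add}(\kappa,\kappa^+)\big]\times\big[\mathbb T\times\mathrm{Col}(\kappa^+,\lambda')\big].$$
Work in $V[G]$, where $\mathrm{Col}(\kappa,\kappa)$ is equivalent to $\mathrm{Add}(\kappa,1)$. By Lemma 4.1(2) and Absorption, the first bracket is equivalent to $\mathrm{Add}(\kappa,\kappa^+)$. By Absorption again, the second is equivalent to $\mathrm{Col}(\kappa^+,\lambda')$. Hence $W_2$ is an $\mathbb R_{\lambda'}$-generic extension of $V[G][g]$.

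In particular, every sequence of ordinals of length ${<}\kappa$ in $W_2$ lies in $V[G]\subseteq W_0$. Since $W_2$ is also a $\sigma$-closed extension of $W_0$, Absoluteness gives $\mathfrak A\models T$ in $W_2$. There $\mathfrak A$ has size at most $|\lambda'|=\kappa^+$. Thus $(p,\dot T)\in X_{\lambda'}=X_\lambda$. ∎

**Proof of Theorem C.** Let $W=V[G][g\times g'\times h]$ be an $\mathbb F_\lambda$-extension, and let $T\in W$ be a theory as in C(2). After renaming symbols and variables, $T\subseteq H(\kappa)^W=V_\kappa[G]$.

By Easton's lemma, $T\in V[G][g\times g']$. By the $\kappa^+$-chain condition, $T$ depends on at most $\kappa$ coordinates of $g'$. Using an isomorphism in $V[G]$, merge those coordinates into $g$. This presents $W$ as an $\mathbb F_\lambda$-extension with $T\in V[G][g]$.

Now $T$ has an $\mathbb A$-name $\dot T\subseteq V_\kappa$. By homogeneity of $\mathbb R_\lambda$, some $p\in G*g$ satisfies the hypothesis of Lemma 5.1. So $T$ has a model of size $\le\kappa^+$ in $W$.

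Finally, suppose $V=L$. Then $G,g,g'$ can be coded by a subset of $\kappa^+$. The generic surjection $h:\kappa^+\to\lambda$ is the rank function of the relation $\{(\alpha,\beta):h(\alpha)<h(\beta)\}$, so it can be coded in the same way. Hence $W=L[A]$ for some $A\subseteq\kappa^+$. ∎

**Proof of Corollary D.** Clearly (4) implies (3), and (3) implies (2). By Theorem A, (2) implies that (1) holds in $L$. Also (1) implies (2). So it suffices to construct a model of (4) from the least weakly extendible cardinal $\kappa$ of $L$.

Let $W$ be the above extension of $L$. By Theorems A and C, in $W$ we have
$$\mathrm{wcn}(\mathcal L(aa))=\mathrm{wcn}(\mathcal S)=\kappa=\text{the least weakly compact cardinal}.\tag{4}$$
If $L$ has no inaccessible above $\lambda$, let $W'=W$. Otherwise let $\iota$ be the least one, which remains inaccessible in $W$, and let $W'=V^W_\iota$.

By C(2), an $\mathcal S$-theory in $W'$ of size $\le\kappa$ is satisfiable in $W$ iff it is satisfiable in $W'$. So the displayed equalities hold in $W'$.

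Every cardinal of $W'$ above $\kappa$ is either $(\kappa^+)^L$ or greater than $\lambda$. None of them is inaccessible in $L$. Hence none is inaccessible in $W'$, and by Theorem A applied in $W'$, none belongs to $\mathrm{WCS}(\mathcal L(aa))$. Finally, $\kappa\notin\mathrm{WCS}(\mathcal L^2)$, since it is the least weakly compact cardinal. ∎

**Remark.** Both numbers in Q2 can exist. Suppose $L$ has a proper class of weakly extendible cardinals. The embeddings for any such $\mu>\lambda$ lift through the small forcing $\mathbb F_\lambda$, so $\mu\in\mathrm{WCS}(\mathcal L^2)$ in $W$. Then $W\models\mathrm{wcn}(\mathcal S)<\mathrm{wcn}(\mathcal L^2)<\infty$.

## 6. Proof of Theorem E

### Part 1

Let $\mu\ge\kappa$ be regular. Apply Lemma 2.1 with $M=V_\theta$ for a good $\theta>\mu$. By Lemma 2.3, $j[\mu]\in N$. Since $j[\mu]\subseteq d$, we have $j[\mu]\in j(\mathcal P_\kappa\mu)$. Therefore
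$$U=\{X\subseteq\mathcal P_\kappa\mu:j[\mu]\in j(X)\}$$
is a countably complete normal fine ultrafilter. In the infinitary case it is $\kappa$-complete, so $\kappa$ is supercompact.

In general, the ultrapower $i:V\to M'$ by $U$ satisfies ${}^\mu M'\subseteq M'$ and $i(\kappa)>\mu$. Its critical point is at most $\kappa$, and a single value $\delta$ occurs for arbitrarily large $\mu$. The requirement $i(\delta)>\mu$ is redundant in the definition of supercompactness [Ka, Proposition 23.15]. So $\delta$ is supercompact. ∎

### Part 2

Let $\kappa$ be the least extendible cardinal. Recall that $V_\kappa\prec_{\Sigma_3}V$ [Ka, Proposition 23.10]. Let $C$ be the closed unbounded class of all $\gamma$ with $V_\gamma\prec_{\Sigma_2}V$. Then $\kappa$ is a limit point of $C$. For $\gamma\in C$, let $\gamma'$ be the next element of $C$, and let $\hat\gamma=(2^\gamma)^+$, computed in $V$.

In this section $\mathbb P$ is the Easton-support class iteration that forces with $\mathrm{Col}(\omega,\min C)$ at stage $0$ and with $\mathrm{Col}(\hat\gamma,\gamma')$ at each $\gamma\in C$. For $\gamma\in C$ we have $|\mathbb P_\gamma|<\hat\gamma$, and the iteration from stage $\gamma$ on is $\hat\gamma$-directed closed. As usual, $\mathbb P$ preserves ZFC, $\mathbb P_\kappa\subseteq V_\kappa$ is $\kappa$-c.c., and $\kappa$ remains inaccessible.

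Let $G$ be generic. Each $\hat\gamma$ remains a cardinal, and hence so does each limit point of $C$. Conversely:

$(\ast)$ *An uncountable cardinal of $V[G]$ that is a strong limit in $V$ is a limit point of $C$.*

Indeed, any other strong limit of $V$ is at most $\min C$ or lies in an interval $(\hat\gamma,\gamma']$, so it is collapsed.

For $\kappa\le\gamma\in C$, Absoluteness holds between $V[G_\gamma]$ and $V[G]$, because each rank-initial segment of $V[G]$ is added by a set-sized part of the iteration.

**Lemma 6.1.** Let $\kappa<\gamma\in C$. Suppose $T$ is a ${<}\kappa$-satisfiable $\mathcal S_{\kappa\kappa}$-theory in $V[G_\gamma]$ with a name $\dot T\in V_{\gamma'}$. Then in $V[G]$ it has a model of rank ${<}\gamma'$.

*Proof.* Let $p\in G_\gamma$ force the hypothesis. Take $\theta\in C$ above $\gamma'$ with $V_\theta$ sufficiently elementary in $V$. Take an elementary $j:V_\theta\to V_{\bar\theta}$ with critical point $\kappa$ and $j(\kappa)>\theta$.

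Since $j(\kappa)$ is inaccessible and $\theta\in C$, we have $V_\theta\prec_{\Sigma_2}V_{j(\kappa)}$. As $C\cap\kappa=\{\alpha<\kappa:V_\alpha\prec_{\Sigma_2}V_\kappa\}$, it follows that $j(C\cap\kappa)\cap\theta=C\cap\theta$. So $j(\mathbb P_\gamma)$ is $\mathbb P_\gamma$ followed by a $\hat\gamma$-closed forcing.

For $q\in G_\gamma$ we have $j(q){\restriction}j(\kappa)=q{\restriction}\kappa$. After forcing up to stage $j(\kappa)$, the conditions $j(q){\restriction}[j(\kappa),j(\gamma))$ for $q\in G_\gamma$ form a directed set of size ${<}j(\kappa)$. They therefore have a lower bound. If $H$ is generic for the rest of $j(\mathbb P_\gamma)$ below this master condition, then $j$ lifts to
$$j:V_\theta[G_\gamma]\to V_{\bar\theta}[G_\gamma*H]=V[G_\gamma*H]_{\bar\theta}.$$
The set $j[T]\subseteq j(T)$ lies in the target and has size ${<}j(\kappa)$, so it has a model. Each formula of $T$ has size ${<}\kappa$, so $j[T]$ is a renaming of $T$.

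Thus there are names $\dot{\mathbb Q},\dot{\mathfrak A}$ such that $p$ forces "$\dot{\mathbb Q}$ is separative and $\hat\gamma$-closed, and forces $\dot{\mathfrak A}\models\dot T$". This can be verified in a rank-initial segment, so the existence of such names is a $\Sigma_2$ statement. Its parameters lie in $V_{\gamma'}$, and so there are witnesses in $V_{\gamma'}$.

By Absorption, $V[G_{\gamma+1}]$ is a $\hat\gamma$-closed extension of a $\mathbb Q$-generic extension of $V[G_\gamma]$. By Absoluteness, the resulting structure $\mathfrak A$ is a model of $T$ in $V[G]$. ∎

Let $W=V[G]$ if $V[G]$ has no inaccessible above $\kappa$. Otherwise let $W=V[G]_\iota$ for the least such inaccessible $\iota$, which is a limit point of $C$ by $(\ast)$.

Suppose $T$ is a ${<}\kappa$-satisfiable $\mathcal S_{\kappa\kappa}$-theory in $W$. Choose in $W$ a set of models for its subtheories of size ${<}\kappa$. By closure of the tails, this set and $T$ belong to $V[G_\gamma]$ for some $\gamma\in C\cap W$ above $\kappa$, with names in $V_{\gamma'}$. By Absoluteness and Lemma 6.1, $T$ has a model in $W$.

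So in $W$, $\kappa$ is a compactness cardinal for $\mathcal S_{\kappa\kappa}$ and is the largest inaccessible. It is supercompact by part 1.

It remains to show that no $\delta<\kappa$ is supercompact in $W$. We adapt the proof that supercompactness relative to $C$ implies extendibility; see [G, Proposition 2.2.9].

Suppose $\delta<\kappa$ is supercompact in $W$, and let $\delta<\alpha<\rho<\kappa$ with $\rho$ a limit point of $C$. Since $V_\kappa^W=V_\kappa[G_\kappa]$, there is in $V[G_\kappa]$ a $\rho$-supercompactness ultrapower
$$i:V[G_\kappa]\to M^*=M[i(G_\kappa)]$$
with critical point $\delta$, where $M=\bigcup_\xi i(V_\xi)$.

Put $\eta=(\min C)^+<\delta$. The poset $\mathbb P_\kappa$ is a nontrivial forcing of size ${<}\eta$ followed by an $\eta^+$-closed forcing. For such an extension and embedding, Hamkins's gap forcing theorem [H] states that $M=V\cap M^*$ and that $i{\restriction}X\in V$ for every $X\in V$. Since $M^*$ is closed under $\rho$-sequences, it follows that $V_\rho^M=V_\rho$ and $i{\restriction}V_\alpha\in M$. Thus $V^M_{i(\kappa)}$ satisfies the $\Sigma_2$ statement

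> there are $\beta$ and an elementary $k:V_\alpha\to V_\beta$ with critical point $\delta$ and $k(\delta)>\alpha$.

The ordinal $\rho<i(\kappa)$ is a cardinal of $M^*$ and a strong limit in $M$. Applying $i$ to the restriction of $(\ast)$ below $\kappa$, we get $V_\rho\prec_{\Sigma_2}V^M_{i(\kappa)}$. So the displayed statement holds in $V_\rho$, and hence in $V_\kappa$.

As $\alpha$ was arbitrary, $V_\kappa$ believes that $\delta$ is extendible. Extendibility is $\Pi_3$ and $V_\kappa\prec_{\Sigma_3}V$, so $\delta$ is extendible. This contradicts the choice of $\kappa$. ∎
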